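\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A Short Proof of the Interpolation Theorem for\\ Extremes of Discretely Sampled Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inter}[1]{\langle #1\rangle}
\newcommand{\toP}{\stackrel{(P)}{\longrightarrow}}
\newcommand{\refitem}{\par\smallskip\noindent\hangafter=1 \hangindent=1.3em }

\begin{document}
\maketitle

\begin{abstract}
When a continuous process is recorded only on a grid, its marginal extreme value parameters can be estimated elsewhere by interpolation. Drees, de Haan and Turkman (2018) showed that this is asymptotically harmless if the marginal tails are close to generalized Pareto tails and the process varies little near points where it is large. We give a short direct proof of their theorem, which compares neighboring margins at just three high quantiles. The proof also shows that their regularity assumptions on the intermediate sequence and on the rate of convergence can be dropped.
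\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\it Keywords and phrases:} convergence of types, discrete sampling, interpolation, max-stable process.\\
{\it AMS 2020 Classification:} Primary 62G32; Secondary 60G70, 62M30.}}

\section{Introduction}

Rainfall, temperature and wind speed vary continuously in space, but they are measured at finitely many stations. To assess the risk of extreme events between the stations without a parametric model, one needs to know that nearby sites have almost the same tail behavior.

Consider independent copies $X^{(1)},\ldots,X^{(n)}$ of a continuous process $X=(X_t)_{t\in[0,1]}$. Write $F_t$ for the cdf of $X_t$ and $U_t(y):=\inf\{x\mid F_t(x)\ge 1-1/y\}$, $y>1$, for its tail quantile function. Suppose that, for some positive scale functions $a_t$,
\begin{equation}\label{eq:doa}
 \Big(\max_{1\le i\le n}\frac{X_t^{(i)}-U_t(n)}{a_t(n)}\Big)_{t\in[0,1]}\;\longrightarrow\;(Y_t)_{t\in[0,1]}
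\end{equation}
weakly in $C[0,1]$, where $P\{Y_t\le x\}=\exp(-(1+\gamma_tx)^{-1/\gamma_t})$ for $1+\gamma_tx>0$, and $t\mapsto\gamma_t$ is continuous. The marginal tails are then governed by $\gamma_t$, $a_t$ and $U_t$, and the extremal dependence by the exponent measure $\nu$ of the standardized limit process (de Haan and Ferreira, 2006, Chapter~9). For fully observed paths, de Haan and Lin (2003) constructed consistent estimators of these objects, and Einmahl and Lin (2006) obtained Gaussian limits for the marginal ones.

Interpolation within particular max-stable models was studied by Falk et al.\ (2015). The general setting \eqref{eq:doa} was treated by Drees, de Haan and Turkman (2018), cited below as DHT. Their main result (Theorem 2.4 there) derives the smoothness of the marginal parameters, with a rate, from a condition on the increments of $X$ at high levels. Their proof is the only one known to us. It begins with a lemma that compares thresholds and scales at neighboring sites, by two arguments by contradiction. A third such argument compares the quantiles above a certain level. Lower levels are reached by passing to a different sample size, which calls for regular variation and two further assumptions. The parameters are compared last.

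We compare the parameters first. A union bound and symmetry show that high quantiles at neighboring sites agree up to an error which is small relative to the \emph{larger} of the two scales. Three such quantiles already determine shape, scale and location, and these determine the quantiles at all other levels. Hence neither the preliminary lemma nor the change of sample size is needed.

The ingredients are familiar. Removing the location by taking differences of quantiles is the usual way to prove the convergence of types theorem (see, e.g., Resnick, 1987, Proposition 0.2), and recovering the shape from the levels $y$, $2y$ and $4y$ is the idea behind the estimator of Pickands (1975). DHT also exchange the two sites in their smoothness condition, translate tail bounds into quantile bounds, and use a ratio of Pickands' type at the end of their proof. What is new here is the use of the larger scale and the reversed order of the argument.

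Section 2 states the main result, Theorem \ref{theo:main}, along with the two other theorems of DHT, which are included to make the treatment of the estimators complete. Section 3 contains self-contained proofs.

\section{Interpolation estimators}

The processes are observed at points $t_{n,1}<\cdots<t_{n,j_n}$ of $[0,1]$. Put $t_{n,0}:=0$ and $t_{n,j_n+1}:=1$, and assume that the mesh $\delta_n:=\max_{1\le j\le j_n+1}(t_{n,j}-t_{n,j-1})$ tends to $0$. For a function $z$ on $[0,1]$, let $\inter{z}_n$ be the continuous function that agrees with $z$ at the observation points, is affine between consecutive ones, and is constant on $[0,t_{n,1}]$ and on $[t_{n,j_n},1]$. Its value at $t$ is a convex combination of at most two values $z_s$ with $|s-t|\le\delta_n$.

\subsection{Estimating marginal parameters}

Fix integers $k_n\to\infty$ with $k_n/n\to0$ and a bounded sequence $\lambda_n>0$. The three conditions in this subsection are those of DHT. The first concerns estimators $\hat\gamma_{n,t}$, $\hat a_{n,t}$ and $\hat U_{n,t}$ of $\gamma_t$, $a_t(n/k_n)$ and $U_t(n/k_n)$ that are computed from the data at site $t$.

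\medskip\noindent
{\bf (E($\boldsymbol{\lambda_n}$))}\quad For suitable versions of the estimators and processes $\Gamma,A,B$ with continuous paths,
\begin{equation}\label{eq:E}
 \frac1{\lambda_n}\Big(\hat\gamma_{n,t}-\gamma_t,\ \frac{\hat a_{n,t}}{a_t(n/k_n)}-1,\ \frac{\hat U_{n,t}-U_t(n/k_n)}{a_t(n/k_n)}\Big)\toP(\Gamma_t,A_t,B_t)
\end{equation}
in the supremum norm over $t\in[0,1]$.

\medskip
This covers both consistency ($\lambda_n=1$, zero limit) and asymptotic normality ($\lambda_n=k_n^{-1/2}$, Gaussian limit). The interpolated estimators $\inter{\hat\gamma_n}_n$, $\inter{\hat a_n}_n$ and $\inter{\hat U_n}_n$ use only the data on the grid. They have the same limit as soon as the parameters vary slowly enough.

\begin{theorem}[DHT, Theorem 2.1]\label{theo:transfer}
Suppose that {\rm (E($\lambda_n$))} holds and that
\begin{align}
 \sup_{|s-t|\le\delta_n}|\gamma_s-\gamma_t|&=o(\lambda_n),\label{eq:shape}\\
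 \sup_{|s-t|\le\delta_n}\Big|\frac{a_s(n/k_n)}{a_t(n/k_n)}-1\Big|&=o(\lambda_n),\label{eq:scale}\\
 \sup_{|s-t|\le\delta_n}\frac{|U_s(n/k_n)-U_t(n/k_n)|}{a_t(n/k_n)}&=o(\lambda_n).\label{eq:location}
\end{align}
Then the interpolated estimators satisfy \eqref{eq:E} with the same $\Gamma$, $A$ and $B$.
\end{theorem}

The main task is to deduce \eqref{eq:shape}--\eqref{eq:location} from properties of the process. Let
\[
 H_\gamma(y):=\int_1^y u^{\gamma-1}\,du,\qquad \gamma\in\R,\ y>0,
\]
which equals $(y^\gamma-1)/\gamma$, or $\log y$ if $\gamma=0$. With $\underline\gamma:=\inf_t\gamma_t$, put $\tau_{\max}:=\lim_{y\to\infty}H_{\underline\gamma}(y)$. Thus $\tau_{\max}=\infty$ if $\underline\gamma\ge0$, and $\tau_{\max}=1/|\underline\gamma|$ otherwise.

\medskip\noindent
{\bf (M($\boldsymbol{\lambda_n}$))}\quad For every compact interval $I\subset(0,\infty)$,
\[
 \sup_{t\in[0,1]}\,\sup_{y\in I}\Big|\frac{U_t(yn/k_n)-U_t(n/k_n)}{a_t(n/k_n)}-H_{\gamma_t}(y)\Big|=o(\lambda_n).
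\]
{\bf (S($\boldsymbol{\lambda_n}$))}\quad For some $\tau<\tau_{\max}$ and every $\eps>0$,
\[
 \sup_{|s-t|\le\delta_n}\frac n{k_n}P\Big\{\frac{|X_s-X_t|}{a_t(n/k_n)}>\eps\lambda_n,\ \frac{X_t-U_t(n/k_n)}{a_t(n/k_n)}>\tau\Big\}=o(\lambda_n).
\]

\begin{theorem}\label{theo:main}
Conditions {\rm (M($\lambda_n$))} and {\rm (S($\lambda_n$))} imply \eqref{eq:shape}--\eqref{eq:location} and, for every compact interval $I\subset(0,\infty)$,
\begin{equation}\label{eq:mixed}
 \sup_{|s-t|\le\delta_n}\,\sup_{y\in I}\Big|\frac{U_s(yn/k_n)-U_t(n/k_n)}{a_t(n/k_n)}-H_{\gamma_t}(y)\Big|=o(\lambda_n).
\end{equation}
\end{theorem}

Theorem 2.4 of DHT has the same conclusions. It assumes in addition that $n/k_n$ is regularly varying with index in $(0,1]$, that $k_{n-1}/k_n-1=o(\lambda_n)$, and that $\sup_{c\in[c_0,1]}\lambda_{\lfloor cn\rfloor}/\lambda_n=O(1)$ for all $c_0>0$. These assumptions exclude, for instance, $k_n=\lfloor n/\log n\rfloor$ and the dyadic sequence $k_n=2^{\lfloor\log_4n\rfloor}$.

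\begin{remark}
The proof of Theorem \ref{theo:main} uses neither the compactness of $[0,1]$ nor the continuity of $t\mapsto\gamma_t$, but only that $\gamma_t$ is bounded and that the relation $|s-t|\le\delta_n$ is symmetric. For bounded $\gamma_t$ it therefore applies verbatim to any index set with any sequence of symmetric neighborhood relations.
\end{remark}

\subsection{Estimating the exponent measure}

Call a Borel set $E\subset C[0,1]$ bounded away from $0$ if $\inf_{z\in E}\|z\|_\infty>0$. The exponent measure $\nu$ is finite on such sets, and no other property of $\nu$ will be used. Random measures $\hat\nu_n$ are called \emph{consistent} if $\hat\nu_n(E)\toP\nu(E)$ whenever $E$ is bounded away from $0$ and $\nu(\partial E)=0$. Their interpolated versions are $\hat\nu_n^*(E):=\hat\nu_n\{z\mid\inter{z}_n\in E\}$.

\begin{theorem}[DHT, Theorem 2.6]\label{theo:measure}
If $\hat\nu_n$ is consistent, then so is $\hat\nu_n^*$.
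\end{theorem}

DHT obtain this from estimates of Prokhorov distances. We work directly with the set $E$, in the spirit of the extended continuous mapping theorem (Billingsley, 1968, Theorem 5.5).

\section{Proofs}

We abbreviate $a_t:=a_t(n/k_n)$ and $Q_t(y):=U_t(yn/k_n)$, and take $n$ sufficiently large. All $o$-, $O$- and $o_P$-terms are uniform over $s,t\in[0,1]$ with $|s-t|\le\delta_n$. Since $\lambda_n$ is bounded, every term $o(\lambda_n)$ tends to $0$. The three proofs are independent of each other.

\begin{proof}[\normalfont\scshape Proof of Theorem \ref{theo:transfer}]
This is the argument of DHT in condensed form. Let $(\theta_t,\sigma_t,W_t)$ stand for $(\gamma_t,1,\Gamma_t)$, $(a_t,a_t,A_t)$ or $(Q_t(1),a_t,B_t)$, and let $\hat\theta_t$ be the estimator of $\theta_t$. By \eqref{eq:E}--\eqref{eq:location},
\begin{align*}
 \frac{\hat\theta_s-\theta_t}{\lambda_n\sigma_t}
 &=\frac{\sigma_s}{\sigma_t}\cdot\frac{\hat\theta_s-\theta_s}{\lambda_n\sigma_s}+\frac{\theta_s-\theta_t}{\lambda_n\sigma_t}\\
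 &=(1+o(1))(W_s+o_P(1))+o(1)=W_t+o_P(1),
\end{align*}
because the paths of $W$ are bounded and uniformly continuous. Now take the convex combination over $s$ that defines the interpolated estimator at $t$.
\end{proof}

\begin{proof}[\normalfont\scshape Proof of Theorem \ref{theo:main}]
The definition of $U_t$ and condition (M($\lambda_n$)) read
\begin{gather}
 Q_t(y)\le x\quad\Longleftrightarrow\quad\frac n{k_n}P\{X_t>x\}\le\frac1y,\label{eq:inverse}\\
 Q_t(y)=Q_t(1)+a_t\big(H_{\gamma_t}(y)+o(\lambda_n)\big)\quad\text{locally uniformly in }y>0.\label{eq:M}
\end{gather}
Note that $\gamma_t$ is bounded and that $(\gamma,y)\mapsto H_\gamma(y)$ is smooth, hence Lipschitz on compact subsets of $\R\times(0,\infty)$.

\medskip\noindent
{\it Step 1: High quantiles at $s$ and $t$ are close.} Since $\tau<\tau_{\max}$, we can fix $y_*>1$ with $H_{\underline\gamma}(y_*)>\tau$. Letting $\eps$ in (S($\lambda_n$)) tend to $0$ slowly enough, we find positive numbers $\eta_n=o(\lambda_n)$ such that, whenever $|s-t|\le\delta_n$,
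\begin{equation}\label{eq:S}
 \frac n{k_n}P\big\{|X_s-X_t|>\eta_na_t,\ X_t>Q_t(1)+\tau a_t\big\}\le\eta_n.
\end{equation}
Fix $y\ge y_*$ and put
\[
 x:=\max\big(Q_s(y)+\eta_na_t,\ Q_t(1)+\tau a_t\big).
\]
If $X_t>x$, then $X_s>Q_s(y)$ or the event in \eqref{eq:S} occurs. Hence, by \eqref{eq:inverse},
\[
 \frac n{k_n}P\{X_t>x\}\le\frac1y+\eta_n=:\frac1{y_n},\qquad\text{that is,}\qquad Q_t(y_n)\le x.
\]
As $y_n=y+o(\lambda_n)$, relation \eqref{eq:M} gives $Q_t(y_n)=Q_t(y)+o(\lambda_n)a_t$. It also gives $Q_t(y_n)>Q_t(1)+\tau a_t$, because $H_{\gamma_t}(y)\ge H_{\underline\gamma}(y_*)>\tau$. So the maximum $x$ equals its first entry, and $Q_t(y)-Q_s(y)\le o(\lambda_n)a_t$. The same holds with $s$ and $t$ exchanged. Therefore
\begin{equation}\label{eq:close}
 |Q_s(y)-Q_t(y)|=o(\lambda_n)\max(a_s,a_t)\qquad\text{for each fixed }y\ge y_*.
\end{equation}

\medskip\noindent
{\it Step 2: Three quantiles determine the parameters.} Let $y\in\{y_*,2y_*\}$. Since $H_{\gamma_t}(2y)-H_{\gamma_t}(y)=H_{\gamma_t}(2)\,y^{\gamma_t}$ is positive and bounded away from $0$, \eqref{eq:M} yields
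\[
 D_t(y):=Q_t(2y)-Q_t(y)=a_tH_{\gamma_t}(2)\,y^{\gamma_t}\,(1+o(\lambda_n)).
\]
In particular, $D_t(y)>0$ and $a_t=O(D_t(y))$, and likewise at $s$. Thus \eqref{eq:close} shows that $D_s(y)$ and $D_t(y)$ differ by $o(\lambda_n)$ times the larger of them. Their ratio is therefore $1+o(\lambda_n)$, which means that
\begin{equation}\label{eq:ratio}
 \frac{a_s}{a_t}\cdot\frac{H_{\gamma_s}(2)}{H_{\gamma_t}(2)}\cdot y^{\gamma_s-\gamma_t}=1+o(\lambda_n),\qquad y\in\{y_*,2y_*\}.
\end{equation}
Dividing these two relations, we get $2^{\gamma_s-\gamma_t}=1+o(\lambda_n)$, which is \eqref{eq:shape}. The second and third factors in \eqref{eq:ratio} are then $1+o(\lambda_n)$, and \eqref{eq:scale} follows.

By \eqref{eq:shape} and \eqref{eq:scale}, relation \eqref{eq:M} at the site $s$ becomes
\begin{equation}\label{eq:Ms}
 Q_s(y)=Q_s(1)+a_t\big(H_{\gamma_t}(y)+o(\lambda_n)\big)\quad\text{locally uniformly in }y>0.
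\end{equation}
Subtract \eqref{eq:M} from \eqref{eq:Ms} at $y=y_*$. In view of \eqref{eq:close} and \eqref{eq:scale}, this gives $Q_s(1)=Q_t(1)+o(\lambda_n)a_t$, which is \eqref{eq:location}. Inserting it into \eqref{eq:Ms} proves \eqref{eq:mixed}.
\end{proof}

\begin{proof}[\normalfont\scshape Proof of Theorem \ref{theo:measure}]
Let $E$ be a nonempty Borel set with $\nu(\partial E)=0$ and $c:=\inf_{z\in E}\|z\|_\infty>0$, and let $\eps>0$. Write $\omega_z(\delta):=\sup_{|s-t|\le\delta}|z_s-z_t|$. The closed sets
\[
 K_\delta:=\big\{z\in C[0,1]\mid \|z\|_\infty\ge c,\ \operatorname{dist}(z,\partial E)\le\omega_z(\delta)\big\}
\]
have finite measure and decrease to $\partial E$ as $\delta\downarrow0$, so we can fix $\delta$ with $\nu(K_\delta)<\eps$. The closed $\rho$-neighborhoods of $K_\delta$, $0<\rho<c/2$, are bounded away from $0$, have disjoint boundaries and decrease to $K_\delta$. Hence one of them, say $G$, satisfies $\nu(G)<\eps$ and $\nu(\partial G)=0$.

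Now let $\delta_n\le\delta$, so that $\|z-\inter{z}_n\|_\infty\le\omega_z(\delta)$. Suppose that exactly one of $z$ and $\inter{z}_n$ lies in $E$. Then the segment joining them meets $\partial E$, and $\|z\|_\infty\ge c$ because $\|z\|_\infty\ge\|\inter{z}_n\|_\infty$. Thus $z\in K_\delta\subset G$. It follows that $\hat\nu_n^*(E)$ and $\hat\nu_n(E)$ differ by at most $\hat\nu_n(G)$, which is less than $\eps$ with probability tending to $1$. As $\hat\nu_n(E)\toP\nu(E)$ and $\eps$ was arbitrary, the proof is complete.
\end{proof}

\section*{References}

\refitem Billingsley, P. (1968). {\em Convergence of Probability Measures.} Wiley.

\refitem Drees, H., de Haan, L., and Turkman, F. (2018). Extreme value estimation for discretely sampled continuous processes. {\em Extremes} {\bf 21}, 533--550. Theorem numbers refer to arXiv:1709.07031.

\refitem Einmahl, J.H.J., and Lin, T. (2006). Asymptotic normality of extreme value estimators on $C[0,1]$. {\em Ann.\ Statist.} {\bf 34}, 469--492.

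\refitem Falk, M., Hofmann, M., and Zott, M. (2015). On generalized max-linear models and their statistical interpolation. {\em J.\ Appl.\ Probab.} {\bf 52}, 736--751.

\refitem de Haan, L., and Ferreira, A. (2006). {\em Extreme Value Theory: An Introduction.} Springer.

\refitem de Haan, L., and Lin, T. (2003). Weak consistency of extreme value estimators in $C[0,1]$. {\em Ann.\ Statist.} {\bf 31}, 1996--2012.

\refitem Pickands, J., III (1975). Statistical inference using extreme order statistics. {\em Ann.\ Statist.} {\bf 3}, 119--131.

\refitem Resnick, S.I. (1987). {\em Extreme Values, Regular Variation, and Point Processes.} Springer.

\end{document}
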